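\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\si}{\sigma}

\begin{document}

\title[]{Binary linear codes and the 4D Ihara-Selberg function via necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Loebl's theorem that the weight enumerator of any binary linear code is the 4-dimensional discrete Ihara-Selberg function of a hypergraph constructible in polynomial time.
The circulations of our hypergraph are the necklaces of non-zero codewords, and the theorem reduces to Witt's identity.
The proof uses no hyperdeterminants, matching gadgets or Kasteleyn orientations, and the resulting formula needs no correction of signs.
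\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $\C$ be a binary linear code of length $n$, that is, a subspace of $\BF_2^n$, given by a generator matrix or a parity-check matrix. For $w:\{1,\ldots,n\}\to\BR$ and $c\in\C$ put $w(c)=\sum_{j:\,c_j\neq 0}w(j)$. The {\em weight enumerator} is
$$
W_{\C,w}(z)=\sum_{c\in\C}z^{w(c)}.
$$
A {\em directed 4-hypergraph} $D=(V,A)$ consists of a finite set $V$ of vertices and a set $A$ of ordered quadruples of distinct vertices, the {\em hyperedges}. As in \cite{Lo}, the set $V$ comes with a linear order and each hyperedge $a$ carries a variable $x_a$. Loebl \cite{Lo} associated with $D$ a formal product $4IS_D(x)$, its {\em 4-dimensional discrete Ihara-Selberg function}, which we recall in subsection \ref{sub.def}. Our aim is a simple proof of his main theorem, in the following form (the proof is assembled in subsection \ref{sub.pm}).

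\begin{theorem}
\label{thm.main}
Given a binary linear code $\C$ of length $n$ and $w:\{1,\ldots,n\}\to\BR$, one can construct in polynomial time a directed 4-hypergraph $D=(V,A)$ and weights $w':A\to\BR$ such that the formal product $4IS_D(x)$ expands to a polynomial and
$$
W_{\C,w}(z)=4IS_D(x)\big|_{x_a:=z^{w'(a)},\ a\in A}.
$$
\end{theorem}

This is slightly stronger than the result of \cite{Lo}, where the equality holds up to a global sign and the substitution is $x_a:=\pm z^{w'(a)}$.

\subsection{Motivating Example: Witt's identity}
\label{sub.witt}
A {\em necklace} of length $\ell\geq 1$ over a finite alphabet $U$ is a sequence $\nu=(u^t)_{t\in\BZ_\ell}$ of letters, taken up to rotation. We write $\mu^j$ for the necklace $\mu$ repeated $j$ times. A necklace is {\em aperiodic} if it is not of the form $\mu^j$ with $j>1$. Given commuting variables $y_u$, $u\in U$, let $y^\nu=\prod_t y_{u^t}$. The next identity is classical \cite{W}, see also \cite{S2}; we include its standard proof.

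\begin{lemma}[Witt's identity]
\label{l.witt}
As formal power series,
$$
\prod_{\nu\text{ aperiodic}}(1-y^\nu)=1-\sum_{u\in U}y_u.
$$
\end{lemma}
\begin{proof}
Each necklace is $\nu^j$ for a unique aperiodic $\nu$ and a unique $j\geq1$. If $\nu$ has length $\ell$, then $\nu^j$ is represented by exactly $\ell$ words, each of length $j\ell$. Hence
$$
-\log\Big(1-\sum_u y_u\Big)=\sum_{L\geq1}\frac1L\Big(\sum_u y_u\Big)^L
=\sum_{\nu\text{ aperiodic}}\ \sum_{j\geq1}\frac{(y^\nu)^j}{j}
=-\sum_{\nu\text{ aperiodic}}\log(1-y^\nu).\qedhere
$$
\end{proof}

For $U=\C\setminus\{0\}$ and $y_c=-z^{w(c)}$, the right-hand side of Witt's identity is $W_{\C,w}(z)$. This alphabet may be exponentially large. What has to be shown is that the left-hand side is nevertheless the Ihara-Selberg function of a small hypergraph.

\subsection{Earlier work}
\label{sub.earlier}
Product formulas for the Ising partition function go back to Feynman's conjecture for planar graphs, proved by Sherman \cite{S1}. Sherman used a lemma on coin arrangements, and Sch\"utzenberger noticed that the identity behind this lemma is Witt's (see \cite{S2}). Bass' theorem \cite{B,FZ} gives a similar product for a determinant.

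The only earlier proof of Loebl's theorem known to us is the one in \cite{Lo}. It passes from the code to the cycle space of a system of triangles, and then to perfect matchings of a 3-hypergraph, by two constructions of Ryt\'{\i}\v{r} \cite{R}. A construction of Loebl and Ryt\'{\i}\v{r} \cite{LR} makes this hypergraph 3-partite. A fourth construction, with Kasteleyn's theorem on planar graphs, turns the resulting permanent into a 4-dimensional determinant. The determinant is finally expanded by a 4-dimensional version of Bass' theorem, proved by cancelling terms at one vertex after another.

\subsection{Main contribution}
\label{sub.contr}
We write $D$ down directly from a parity-check matrix, and we determine all factors of $4IS_D(x)$. They turn out to be the factors of Witt's identity over the alphabet of non-zero codewords. Loebl's version of Bass' theorem for arbitrary 4-hypergraphs is therefore not needed, and we do not reprove it.

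Several ingredients are borrowed. Cutting a circulation at its least vertex is the first step of Loebl's decomposition into stones \cite[Section 4]{Lo}, which follows Sherman. Storing partial parity checks in the layers of a graph is the idea of a syndrome trellis \cite{Wo}, and enforcing consistency by local tests in a table is familiar from Cook's theorem \cite{C}. Closing a layered graph through a single vertex, so that all cycles get the same sign, is the usual way to prove Valiant's universality of the determinant \cite{V}. A recent connection between hyperdeterminants and such layered computations appears in \cite{I}.

In section \ref{sec.rep} we represent a code by a layered hypergraph. In section \ref{sec.is} we recall the Ihara-Selberg function, state its value for layered hypergraphs and deduce Theorem \ref{thm.main}. The value is computed in section \ref{sec.proof}.

\section{Layered representation of binary linear codes}
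\label{sec.rep}

Let $n\geq3$ and $k\geq1$ be odd integers, and let
$$
N=kn+1,\qquad (d_1,d_2,d_3)=(1,2,n).
$$
Then $N$ is even, $n$ is coprime to $N$, and $0,1,2,n$ are distinct modulo $N$.

\begin{definition}
\label{def.layered}
A directed 4-hypergraph $D=(V,A)$ is {\em layered} if, for some such $n$ and $k$, the set $V$ is partitioned into layers $V_p$, $p\in\BZ_N$, so that
\begin{enumerate}
\item $V_0=\{r\}$, where $r$ is the least vertex of $V$;
\item each hyperedge lies in $V_{p+1}\times V_{p+2}\times V_{p+n}\times V_p$ for some $p\in\BZ_N$, called its {\em level}.
\end{enumerate}
A {\em bead} of $D$ is a sequence $u=(u_p)_{p\in\BZ_N}$ with $u_p\in V_p$ such that
$$
a(u,p):=(u_{p+1},u_{p+2},u_{p+n},u_p)\in A\qquad\text{for all }p\in\BZ_N.
$$
We let $x^u=\prod_p x_{a(u,p)}$ and, given weights $w':A\to\BR$, we let $w'(u)=\sum_p w'(a(u,p))$.
\end{definition}

\begin{theorem}
\label{thm.rep}
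Given a binary linear code $\C$ and weights $w$, one can construct in polynomial time a layered hypergraph $D=(V,A)$ and weights $w':A\to\BR$ such that the beads of $D$ are in a weight-preserving bijection with the non-zero codewords of $\C$.
\end{theorem}
\begin{proof}
After appending coordinates that vanish in all codewords, we may assume that the length $n$ is odd and $n\geq3$. Write $\C=\{c: Hc=0\}$ for a $k\times n$ matrix $H$, found by Gaussian elimination if necessary. Appending a zero row if needed, we make $k$ odd. Let $\eta_1,\ldots,\eta_{kn}$ be the entries of $H$, read row by row.

Each vertex $v$ carries three bits: a symbol $b(v)$, a partial sum $s(v)$ and a flag $f(v)$. All three bits of $r$ are $0$. For $1\leq p\leq kn$, the layer $V_p$ has eight vertices, one for each triple of bits. We order $V$ in any way with $r$ first. For $0\leq p\leq kn$, a quadruple $a=(a_1,a_2,a_3,a_4)\in V_{p+1}\times V_{p+2}\times V_{p+n}\times V_p$ is a hyperedge if and only if it passes three tests:
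\begin{enumerate}
\item[(i)] $b(a_3)=b(a_4)$ if $1\leq p\leq kn-n$;
\item[(ii)] $s(a_1)=s(a_4)+\eta_{p+1}b(a_1)$ in $\BF_2$ if $p<kn$, and $s(a_4)=0$ if $n$ divides $p$;
\item[(iii)] $f(a_1)=\max\{f(a_4),b(a_1)\}$ if $p<kn$, and $f(a_4)=1$ if $p=kn$.
\end{enumerate}
We let $w'(a)=w(p)$ if $1\leq p\leq n$ and $b(a_4)\neq0$, and $w'(a)=0$ otherwise. There are $8kn+1$ vertices and at most $8^4N$ quadruples to test, so the construction takes polynomial time.

Consider a sequence $u=(u_p)$ with $u_p\in V_p$, and let $c=(b(u_1),\ldots,b(u_n))$. We apply the tests to all the quadruples $a(u,p)$. Test (i) says that $b(u_1),\ldots,b(u_{kn})$ is the word $c$ written $k$ times. The first halves of (ii) and (iii) say that
$$
s(u_p)=\sum_{q=1}^p\eta_q\,b(u_q),\qquad f(u_p)=\max_{1\leq q\leq p}b(u_q)\qquad(1\leq p\leq kn).
$$
For each $c\in\BF_2^n$ exactly one sequence $u$ meets these conditions. In it, $s(u_{jn})$ is the sum of the first $j$ entries of $Hc$. So the second half of (ii) says that $Hc=0$, while the second half of (iii) says that $c\neq0$. Thus $u\mapsto c$ is a bijection from the beads to $\C\setminus\{0\}$, and $w'(u)=w(c)$.
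\end{proof}

\section{The 4D Ihara-Selberg function of a layered hypergraph}
\label{sec.is}

\subsection{Circulations}
\label{sub.def}
We recall Definitions 5--10 of \cite{Lo}, where the use of connectors is credited to Moffatt. Let $D=(V,A)$ be a directed 4-hypergraph and let $S$ be a finite non-empty set of copies of its hyperedges; one hyperedge may have several copies. For $h\in S$ let $v_i(h)$ be the $i$-th vertex of $h$. We say that $h$ {\em starts} at $v_4(h)$.

A {\em connector} at $v\in V$ is a quadruple $(h_1,h_2,h_3,h_4)$ of elements of $S$ with $v_i(h_i)=v$ for all $i$. We consider pairs $(S,C)$, where $C$ is a set of connectors such that, for each $h\in S$ and each $i$, exactly one member of $C$ has $h$ as its $i$-th entry. The rule $\si_i(h_i)=h_4$ for $(h_1,h_2,h_3,h_4)\in C$ defines permutations $\si_1,\si_2,\si_3$ of $S$, and
\begin{equation}
\label{eq.perm}
v_4(\si_i(h))=v_i(h)\qquad(h\in S,\ i=1,2,3).
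\end{equation}
Conversely, any three permutations satisfying (\ref{eq.perm}) come from a unique such $C$. The cycles of $\si_1,\si_2,\si_3$ are the white, red and green {\em connector cycles}, and $m(S,C)$ denotes their total number.

\begin{definition}
\label{def.circ}
Let $(S,C)$ be as above and let $v\in V$. A set $T\subseteq S$ is {\em $v$-closed} if
\begin{enumerate}
\item[(a)] for each connector of $C$ at a vertex $v'>v$, the set $T$ contains all or none of its four entries;
\item[(b)] for each connector of $C$ at a vertex $v'<v$, the set $T$ contains all or none of its first three entries;
\item[(c)] for each $v'<v$, as many $h\in T$ satisfy $v_4(h)=v'$ as satisfy $v_1(h)=v'$.
\end{enumerate}
The pair $(S,C)$ is {\em feasible} if the following holds for each $g\in S$, with $v=v_4(g)$, and each inclusion-minimal $v$-closed set $T$ containing $g$. If at most one element of $T$ starts at each $v'<v$, then
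\begin{enumerate}
\item[(F1)] $g$ is the only element of $T$ that starts at $v$;
\item[(F2)] any $h_1,h_2,h_3\in T$ with $v_i(h_i)=v$ are the first three entries of one connector of $C$.
\end{enumerate}
A {\em 4-circulation} is a feasible pair that is {\em connected}, meaning that no proper non-empty subset of $S$ is invariant under $\si_1,\si_2,\si_3$.
\end{definition}

\begin{definition}
\label{def.is}
A {\em $j$-fold covering} of a 4-circulation $(S',C')$ by a 4-circulation $(S,C)$ is a $j$-to-one map of $S$ onto $S'$ that sends each element to a copy of the same hyperedge, and connectors of $C$ to connectors of $C'$. A 1-fold covering only renames copies, and 4-circulations related in this way are regarded as equal. A 4-circulation is {\em periodic} if it is a $j$-fold covering of a 4-circulation for some $j>1$, and {\em aperiodic} otherwise. The {\em 4-dimensional discrete Ihara-Selberg function} is the formal power series
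$$
4IS_D(x)=\prod_{(S,C)\text{ aperiodic}}\Big(1+(-1)^{m(S,C)}\prod_{h\in S}x_h\Big),
$$
where $x_h=x_a$ for a copy $h$ of $a$.
\end{definition}

In \cite{Lo} each element of $S$ is drawn as four arcs, white, red, green and blue, one for each of its vertices. The subdigraph $O_a$ in the feasibility property there consists of the arcs of the elements of our $T$, with $a$ the blue arc of $g$. Connectedness expresses conditions (3) and (5) of \cite[Definition 7]{Lo}, and a covering is the identification of copies in \cite[Definition 8]{Lo}. For directed graphs these two notions yield the aperiodic closed walks, as they are meant to \cite[Section 3.1]{Lo}.

Here is the value of the function for layered hypergraphs. We prove it in section \ref{sec.proof}.

\begin{theorem}
\label{thm.neck}
If $D$ is layered, then $4IS_D(x)=1+\sum_{u}x^u$, where $u$ ranges over the beads of $D$.
\end{theorem}

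\subsection{Proof of Theorem \ref{thm.main}}
\label{sub.pm}
Take $D$ and $w'$ from Theorem \ref{thm.rep}. By Theorem \ref{thm.neck}, $4IS_D(x)$ is a polynomial, and
$$
4IS_D(x)\big|_{x_a:=z^{w'(a)}}=1+\sum_u z^{w'(u)}=1+\sum_{c\in\C\setminus\{0\}}z^{w(c)}=W_{\C,w}(z).
$$
This proves Theorem \ref{thm.main}.

\medskip

Loebl \cite[Section 2.3]{Lo} suggested that the theorem might extend to prime fields. The same proof gives it over every finite field $\BF_q$, in time polynomial in $q$ and the size of the input. In the proof of Theorem \ref{thm.rep} one lets $b$ and $s$ take values in $\BF_q$, and replaces $b(a_1)$ in test (iii) by the indicator of $b(a_1)\neq0$.

\section{Proof of the formula for layered hypergraphs}
\label{sec.proof}

Let $D$ be layered and let $\nu=(u^t)_{t\in\BZ_\ell}$ be a necklace whose letters are beads of $D$. We string these beads together at $r$. Let $S_\nu=\BZ_\ell\times\BZ_N$, where $(t,p)$ is a copy of the hyperedge $a(u^t,p)$, and for $i=1,2,3$ let
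\begin{equation}
\label{eq.neck}
\si_i(t,p)=
\begin{cases}
(t,\,p+d_i)&\text{if }p+d_i\neq0\text{ in }\BZ_N,\\
(t+1,\,0)&\text{if }p+d_i=0\text{ in }\BZ_N.
\end{cases}
\end{equation}
These permutations satisfy (\ref{eq.perm}), because $u^{t+1}_0=r=u^t_0$. So they define a pair $(S_\nu,C_\nu)$. For each $(t,p)$ it has one connector, at the vertex $u^t_p$, with first three entries
\begin{equation}
\label{eq.conn}
(t,p-1),\quad(t,p-2),\quad(t,p-n).
\end{equation}
The last entry is $(t,p)$ if $p\neq0$, and $(t+1,0)$ if $p=0$. We call the sets $B_t=\{t\}\times\BZ_N$ {\em blocks}.

\begin{claim}
\label{c.1}
$(S_\nu,C_\nu)$ is a 4-circulation and $m(S_\nu,C_\nu)=\ell+3$.
\end{claim}
\begin{proof}
Since $1$ and $n$ are coprime to $N$, each of $\si_1$ and $\si_3$ is a single cycle. In particular the pair is connected. Since $N$ is even, $\si_2$ has one cycle through all elements of even level, and one cycle through the elements of odd level in each block. This makes $\ell+3$ cycles.

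To verify feasibility, let $g=(t_0,q)$ and $v=v_4(g)\in V_q$. Let $T$ be a minimal $v$-closed set containing $g$ in which at most one element starts at each $v'<v$. For all $t$ and all $p\neq q$, the connector (\ref{eq.conn}) is at a vertex other than $v$. By (a) and (b), $T$ contains both or neither of $(t,p-1)$ and $(t,p-2)$. For fixed $t$ these $N-1$ pairs form a path through all of $B_t$. Hence $T$ is a union of blocks.

If $v=r$, then $B_{t_0}$ is $v$-closed, so $T=B_{t_0}$ by minimality. If $v>r$, then at most one element of $T$ starts at $r$. Every block has such an element, so again $T=B_{t_0}$. A block has just one element of each level. This gives (F1), and it shows that the elements in (F2) are $h_i=(t_0,q-d_i)$. By (\ref{eq.conn}) they are the first three entries of a connector.
\end{proof}

\begin{claim}
\label{c.2}
Every 4-circulation $(S,C)$ of $D$ equals $(S_\nu,C_\nu)$ for some necklace $\nu$ of beads.
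\end{claim}
\begin{proof}
By (\ref{eq.perm}), $\si_i$ adds $d_i$ to the level. As $d_1=1$, the set $S$ has elements of level $0$; these are the elements that start at $r$. Let $g$ be one of them, and put
$$
g_p=\si_1^p(g)\quad(0\leq p<N),\qquad g'=\si_1^N(g).
$$
We read the subscript $p$ modulo $N$.

No vertex is smaller than $r$. Hence the $r$-closed sets are defined by (a) alone, there is a smallest one $T$ containing $g$, and $T$ satisfies (F1) and (F2). Condition (a) says that
\begin{equation}
\label{eq.closed}
h\in T\iff\si_i(h)\in T\qquad\text{whenever $\si_i(h)$ has non-zero level.}
\end{equation}
So $T$ contains $g_0,\ldots,g_{N-1}$. Conversely, if $h\in T$ has level $p$, where $0\leq p<N$, then $\si_1^{-p}(h)$ has level $0$ and lies in $T$ by (\ref{eq.closed}). It equals $g$ by (F1), and so $h=g_p$. Thus $T=\{g_0,\ldots,g_{N-1}\}$.

If $p+d_i\neq0$, then (\ref{eq.closed}) now gives $\si_i(g_p)=g_{p+d_i}$. By (F2), the elements $g_{-1},g_{-2},g_{-n}$ are the first three entries of one connector, whose last entry is $\si_1(g_{-1})=g'$. So $\si_i(g_p)=g'$ if $p+d_i=0$. Put $u_p=v_4(g_p)$. In both cases (\ref{eq.perm}) gives $v_i(g_p)=u_{p+d_i}$. Hence $u=(u_p)$ is a bead and $g_p$ is a copy of $a(u,p)$.

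The map $g\mapsto g'$ permutes the elements of level $0$. Let $(g^t)_{t\in\BZ_\ell}$ be one of its cycles and let $\nu$ be the necklace of the corresponding beads. The elements $g^t_p$ are distinct, and we have just shown that each $\si_i$ acts on them by the rule (\ref{eq.neck}). They form an invariant set, which is all of $S$ by connectedness.
\end{proof}

\begin{claim}
\label{c.3}
$(S_\nu,C_\nu)$ is a $j$-fold covering of $(S_\mu,C_\mu)$ if and only if $\nu=\mu^j$.
\end{claim}
\begin{proof}
Let $\nu$ and $\mu$ have lengths $\ell$ and $\ell'$. A covering $\varphi$ preserves levels, so after rotating $\mu$ we may assume $\varphi(0,0)=(0,0)$. It also commutes with $\si_1$, which is a single cycle on each side. Therefore $\ell'$ divides $\ell$ and $\varphi(t,p)=(t\bmod\ell',\,p)$, so that $j=\ell/\ell'$. Since $\varphi$ preserves hyperedges, $\nu=\mu^j$. Conversely, if $\nu=\mu^j$, the same formula defines a $j$-fold covering.
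\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.neck}]
By Claims \ref{c.1} and \ref{c.2}, and Claim \ref{c.3} with $j=1$, the map $\nu\mapsto(S_\nu,C_\nu)$ is a bijection from necklaces of beads to 4-circulations. By Claim \ref{c.3} with $j>1$, aperiodic necklaces correspond to aperiodic 4-circulations. The factor of $4IS_D(x)$ belonging to an aperiodic $\nu=(u^t)_{t\in\BZ_\ell}$ is
$$
1+(-1)^{\ell+3}\prod_t x^{u^t}=1-\prod_t\big(-x^{u^t}\big).
$$
By Lemma \ref{l.witt} with $y_u=-x^u$, the product of these factors is $1+\sum_u x^u$.
\end{proof}

\end{document}
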